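\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\val}[1]{\lvert #1\rvert}
\newcommand{\mv}[3]{#1\xrightarrow{\,#2\,}#3}
\newcommand{\op}{\mathrm{op}}

\title{Complex products in idempotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study varieties of idempotent algebras in which complex products of
subalgebras are subalgebras. These are characterised by a weak form of the
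entropic law, known as the generalised entropic property. Adaricheva,
Pilitowska and Stanovsk\'y conjectured that, for idempotent algebras with a
single operation, the weak form implies the entropic law itself. Our main
result proves their conjecture for a binary operation: every idempotent
groupoid that satisfies $xy\cdot uv=t(x,u)\,s(y,v)$, for some terms $t$ and
$s$, satisfies $xy\cdot uv=xu\cdot yv$. As an application we determine all
types of idempotent algebra for which the two properties coincide. In
particular the conjecture fails in every arity greater than two.
\end{abstract}

\section{Introduction}

Subsets $X$ and $Y$ of a groupoid, by which we mean a set with a binary
operation, can be multiplied elementwise. The result
$XY=\{xy : x\in X,\ y\in Y\}$ is called their `complex product', and one often
needs it to be a subgroupoid whenever $X$ and $Y$ are. The usual way of
ensuring this is to impose the `medial' or `entropic' law
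\begin{equation}\label{medial}
  xy\cdot uv=xu\cdot yv,
\end{equation}
which says that multiplication is a homomorphism.

For example, take a real vector space with the operation that sends two points
to their midpoint. This groupoid is medial, and that is why the midpoints of
the segments joining two midpoint convex sets form a midpoint convex set. It
is also `idempotent', that is $xx=x$. Idempotent entropic algebras are called
`modes', and the algebras formed by their subalgebras are a basic tool in
their theory; see \cite{RS}.

It is natural to ask whether the medial law is necessary. Evans showed in
\cite{Evans} that subgroupoids are closed under complex products, throughout a
variety of groupoids, if and only if the variety satisfies an identity
\begin{equation}\label{gep}
  xy\cdot uv=t(x,u)\,s(y,v)
\end{equation}
for some binary terms $t$ and $s$. Adaricheva, Pilitowska and Stanovsk\'y
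\cite{APS} extended this to algebras of any type, calling the resulting
condition the `generalised entropic property'. They found non-entropic
algebras with this property, but each of their examples either fails to be
idempotent or has many operations. Conjecture~3.2 of their paper asserts that
every idempotent algebra with a single operation that has the generalised
entropic property is entropic.

The evidence given in \cite{APS} concerns groupoids. Its Theorem~3.3 proves
the conjecture when no variable is repeated in $t$, or none in $s$. The same
paper settles the cases of groupoids that are associative, commutative,
cancellative on one side, or that have a one-sided unit. Later Ehsani
\cite{Ehsani} treated a commutative operation of any arity, while Lehtonen and
Pilitowska \cite{LP14,LP15} studied the question for algebras with a neutral
element and for $n$-ary semigroups. To our knowledge the case of arbitrary
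idempotent groupoids has remained open.

The main result of this paper, Theorem~\ref{main}, proves the conjecture for
all idempotent groupoids. Combined with a family of affine examples it gives
the following answer for every type. Thus the conjecture is true for a binary
operation, and false for an operation of any larger arity.

\begin{theorem}\label{classification}
Let $\tau$ be a type without constants. Consider the following conditions on a
variety $\V$ of idempotent algebras of type $\tau$:
\begin{enumerate}
  \item[\textup{(s)}] in each algebra of $\V$, complex products of subalgebras
    are subalgebras;
  \item[\textup{(e)}] $\V$ is entropic.
\end{enumerate}
Depending on $\tau$ we have:
\begin{enumerate}
  \item[\textup{(a)}] if all operations of $\tau$ are unary, except possibly
    for one binary operation, then \textup{(s)} and \textup{(e)} are
    equivalent;
  \item[\textup{(b)}] for every other $\tau$, some algebra with $25$ elements
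    generates a variety that satisfies \textup{(s)} but not \textup{(e)}, and
    there is no largest variety $\V$ satisfying \textup{(s)}.
\end{enumerate}
\end{theorem}

We begin in \S2 with the definitions, and with two consequences of
\eqref{gep} that were observed in \cite{APS}. The difficulty in going beyond
them is that nothing is known about the terms $t$ and $s$, so that an argument
must remove them without using their shape.

In \S3 we show that a free groupoid $F$, in the variety defined by idempotence
and \eqref{gep}, carries a homomorphism $F\times F\to F$ that agrees with
multiplication on pairs of generators. We call it the `pairing'. It lets us
treat separately the leaves of a term that are left children and those that
are right children, even though multiplication is not yet known to be a
homomorphism. From this we obtain a rule for exchanging two leaves of a term.

In \S4 we use this rule to prove the `flexible law' $xy\cdot x=x\cdot yx$.
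This is the heart of the argument. Its main step shows that a certain
polynomial map restricts to a homomorphism, and hence commutes with $t$
whatever $t$ may be. It follows that all two-generated groupoids of the
variety are medial.

In \S5 we pass from two variables to three, again by means of the pairing, and
prove the main result. Theorem~\ref{classification} is deduced in \S6.

\section{Complex products of subalgebras}

We follow the terminology of \cite{APS}, whose results we cite by the
numbering of its arXiv version. All basic operations have positive arity and
all subalgebras are non-empty.

\subsection{The generalised entropic property.}

An algebra is \emph{idempotent} if $f(x,\dots,x)=x$ for each of its basic
operations $f$. The \emph{complex product} of subsets $X_1,\dots,X_n$ under an
$n$-ary basic operation $f$ is the set
$\{f(x_1,\dots,x_n): x_i\in X_i\}$.

\begin{definition}
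An algebra, or a variety, has the \emph{generalised entropic property} if for
any $n$-ary basic operation $f$ and any $m$-ary basic operation $g$, possibly
equal to $f$, there are $m$-ary terms $t_1,\dots,t_n$ such that it satisfies
\begin{multline}\label{general gep}
  g\bigl(f(x_{11},\dots,x_{n1}),\dots,f(x_{1m},\dots,x_{nm})\bigr)\\
  =f\bigl(t_1(x_{11},\dots,x_{1m}),\dots,t_n(x_{n1},\dots,x_{nm})\bigr).
\end{multline}
It is \emph{entropic} if we can always take $t_1=\dots=t_n=g$.
\end{definition}

The next result is Proposition~2.2 of \cite{APS}; the case of groupoids is due
to Evans \cite{Evans}. It is the only result that we use without proof, and it
is not needed for Theorem~\ref{main}.

\begin{proposition}[Evans; Adaricheva, Pilitowska and Stanovsk\'y]
\label{Evans}
A variety has the generalised entropic property if and only if, in each of its
algebras, all complex products of subalgebras are subalgebras.
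\end{proposition}

\subsection{Idempotent groupoids.}

We write the operation of a groupoid both as juxtaposition and as a dot, with
juxtaposition binding more strongly; thus $xy\cdot z$ means $(xy)z$. Given
binary terms $t$ and $s$, we denote by $\V_{t,s}$ the variety of groupoids
defined by $xx=x$ and \eqref{gep}. An idempotent groupoid has the generalised
entropic property precisely when it belongs to some $\V_{t,s}$.

Idempotence gives $t(z,z)=z=s(z,z)$. Hence $\V_{t,s}$ satisfies the
`pseudo-distributive' laws of \cite{APS}:
\begin{equation}\label{pseudo}
  t(x,y)\,z=xz\cdot yz
  \qquad\text{and}\qquad
  z\,s(x,y)=zx\cdot zy.
\end{equation}

The \emph{mirror image} $w^\op$ of a term $w$ is obtained by exchanging the
two factors of every product in $w$. The mirror image of an identity $w=w'$ is
$w^\op=(w')^\op$.

\begin{lemma}\label{mirror}
If an identity holds in $\V_{t,s}$ for all choices of $t$ and $s$, then so
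does its mirror image.
\end{lemma}

\begin{proof}
Let $G\in\V_{t,s}$, and let $G^\op$ be the same set with the operation
$x\bullet y=yx$. Then
\[
  (x\bullet y)\bullet(u\bullet v)=vu\cdot yx=t(v,y)\,s(u,x)
  =s(u,x)\bullet t(v,y),
\]
where $t$ and $s$ are evaluated in $G$. So $G^\op\in\V_{t',s'}$, with
$t'(x,u)=s^\op(u,x)$ and $s'(y,v)=t^\op(v,y)$. The given identity therefore
holds in $G^\op$, which means that its mirror image holds in $G$.
\end{proof}

\section{Free groupoids in $\V_{t,s}$}

From here until the end of \S5 we fix arbitrary binary terms $t$ and $s$. We
write $F$ for the free groupoid in $\V_{t,s}$ on three generators $x$, $y$ and
$z$, and $H$ for its subgroupoid generated by $x$ and $y$. Two terms in $x$,
$y$ and $z$ represent the same element of $F$ precisely when they form an
identity of $\V_{t,s}$.

\subsection{The pairing.}

The following substitute for the medial law will be used throughout.

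\begin{proposition}\label{pairing}
There is a homomorphism $\pair{-}{-}\colon F\times F\to F$ such that
$\pair uv=uv$ for all $u,v\in\{x,y,z\}$. It satisfies $\pair pp=p$ for all
$p\in F$.
\end{proposition}

We call this homomorphism the \emph{pairing}. That it is a homomorphism means
that
\[
  \pair{w(p_1,\dots,p_k)}{w(q_1,\dots,q_k)}
  =w\bigl(\pair{p_1}{q_1},\dots,\pair{p_k}{q_k}\bigr)
\]
for every term $w$. To compute the pairing of two terms we can therefore use
idempotence to give them the same shape, and then multiply corresponding
leaves.

\begin{example}\label{pairing example}
We denote the two sides of the flexible law by
\[
  l=xy\cdot x \qquad\text{and}\qquad r=x\cdot yx.
\]
The following values will be needed in \S4:
\begin{align*}
  \pair{xy}{x}&=\pair{xy}{xx}=xx\cdot yx=r;\\
  \pair xr&=\pair{x\cdot xx}{x\cdot yx}=(xx)(xy\cdot xx)=xl;\\
  \pair lr&=\pair{xy\cdot xx}{xx\cdot yx}=(xx\cdot yx)(xy\cdot xx)=rl.
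\end{align*}
\end{example}

\begin{proof}[Proof of Proposition~\ref{pairing}]
For each term $w$ in $x$, $y$ and $z$ we define elements $w^t$ and $w^s$ of
$F$ recursively. If $w$ is a generator then $w^t=w^s=w$, while
\[
  (w_1w_2)^t=t(w_1^t,w_2^t)
  \qquad\text{and}\qquad
  (w_1w_2)^s=s(w_1^s,w_2^s).
\]
By \eqref{pseudo} and induction on $w$ we have, for all $p\in F$,
\[
  w^t\,p=w(xp,yp,zp)
  \qquad\text{and}\qquad
  p\,w^s=w(px,py,pz).
\]
The right-hand sides depend only on $p$ and on the element of $F$ that $w$
represents. So, for terms $v$ and $w$, the product $v^t\,w^s$ does not change
when either term is replaced by one that represents the same element. We may
thus define $\pair vw=v^t\,w^s$. By \eqref{gep},
\[
  \pair{v_1}{w_1}\pair{v_2}{w_2}
  =(v_1^t\,w_1^s)(v_2^t\,w_2^s)
  =t(v_1^t,v_2^t)\,s(w_1^s,w_2^s)
  =\pair{v_1v_2}{w_1w_2},
\]
so that this is a homomorphism, and it has the required values on pairs of
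generators. Finally $p\mapsto\pair pp$ is an endomorphism of $F$ that fixes
the generators, hence is the identity.
\end{proof}

\subsection{Cubes.}

As is customary for medial groupoids, see e.g.\ \cite{JK}, we address the
leaves of a term by the left and right turns that lead to them.

\begin{definition}
An \emph{$n$-cube} is a function $c$ from the set of subsets of
$\{1,\dots,n\}$ to $\{x,y\}$. We associate to it the full binary tree of depth
$n$ in which $c(S)$ labels the leaf that is reached from the root by turning
right at the steps in $S$, and left at all other steps. The \emph{value}
$\val c\in H$ of $c$ is the element represented by this tree. The
\emph{support} of $c$ is the set of all $S$ with $c(S)=y$.
\end{definition}

For $n\geq1$ an $n$-cube $c$ can be split into two $(n-1)$-cubes either at the
first step or at the last step. Writing $S^+=\{i+1:i\in S\}$ for
$S\subseteq\{1,\dots,n-1\}$, we put
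\[
  c_L(S)=c(S^+),\quad c_R(S)=c(\{1\}\cup S^+),\quad
  c^L(S)=c(S),\quad c^R(S)=c(S\cup\{n\}).
\]

\begin{lemma}\label{splitting}
Every element of $H$ is the value of an $n$-cube, for all sufficiently large
$n$. If $c$ is an $n$-cube with $n\geq1$ then
\[
  \val c=\val{c_L}\,\val{c_R}=\pair{\val{c^L}}{\val{c^R}}.
\]
\end{lemma}

\begin{proof}
The first assertion follows by repeatedly replacing a leaf $u$ of a term by
$uu$. The first equality holds by definition. We prove the second by induction
on $n$. For $n=1$ it is the formula for the pairing of two generators. For
$n>1$ splitting at the first step commutes with splitting at the last, so that
\begin{align*}
  \val{c_L}\,\val{c_R}
  &=\pair{\val{c_L^L}}{\val{c_L^R}}\,\pair{\val{c_R^L}}{\val{c_R^R}}\\
  &=\pair{\val{c_L^L}\,\val{c_R^L}}{\val{c_L^R}\,\val{c_R^R}}
   =\pair{\val{c^L}}{\val{c^R}}.\qedhere
\end{align*}
\end{proof}

As a first consequence, equations in $H$ can be tested on the two generators.

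\begin{proposition}\label{generators}
Let $w$ and $w'$ be terms in $k+2$ variables. If
\[
  w(x,y,p_1,\dots,p_k)=w'(x,y,p_1,\dots,p_k)
\]
for all $p_1,\dots,p_k\in\{x,y\}$, then the same holds for all
$p_1,\dots,p_k\in H$.
\end{proposition}

\begin{proof}
Write $p_j=\val{c_j}$ for cubes $c_j$ of a common dimension $n$. We use
induction on $n$, the case $n=0$ being the hypothesis. If $n\geq1$ then
$p_j=\pair{p_j'}{p_j''}$ by Lemma~\ref{splitting}, where $p_j'$ and $p_j''$
are values of $(n-1)$-cubes. Since $x=\pair xx$ and $y=\pair yy$ we have
\[
  w(x,y,p_1,\dots,p_k)
  =\pair{w(x,y,p_1',\dots,p_k')}{w(x,y,p_1'',\dots,p_k'')},
\]
and likewise for $w'$. The induction hypothesis applies to both arguments of
the pairing.
\end{proof}

\subsection{Moves.}

The second consequence of Lemma~\ref{splitting} is a rule for exchanging the
labels of two leaves while keeping all other leaves fixed.

\begin{definition}
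Two subsets $S$ and $S'$ of $\{1,\dots,n\}$ are \emph{adjacent} if they are
$T\cup\{i\}$ and $T\cup\{i+1\}$, in some order, for a set $T$ that contains
neither $i$ nor $i+1$. A \emph{move} on an $n$-cube $c$ exchanges the labels
of adjacent sets $S$ and $S'$ that satisfy
\[
  c(S)\neq c(S')\qquad\text{and}\qquad c(S\cap S')\neq c(S\cup S').
\]
\end{definition}

\begin{proposition}\label{moves}
Moves do not change the value of a cube.
\end{proposition}

\begin{proof}
We use induction on $n$. If $i>1$ then the four sets $S$, $S'$, $S\cap S'$ and
$S\cup S'$ either all contain $1$ or all omit it. In that case the move acts
as a move on one of $c_L$ and $c_R$, and fixes the other. Likewise, if
$i+1<n$ then it acts as a move on one of $c^L$ and $c^R$, and fixes the other.
In both cases the value is unchanged, by the induction hypothesis and
Lemma~\ref{splitting}.

This leaves $i=1$ and $n=2$. Put $u=c(\emptyset)$ and $v=c(\{1,2\})$, so that
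$\{u,v\}=\{x,y\}$. The labels of $\{1\}$ and $\{2\}$ are $u$ and $v$ in some
order. Hence the values before and after the move are $uu\cdot vv$ and
$uv\cdot uv$ in some order, and both equal $uv$.
\end{proof}

In computations we specify a cube of given dimension by its support, and we
abbreviate sets by strings of digits, so that $235$ means $\{2,3,5\}$. A move
replaces a member $S$ of the support by an adjacent non-member $S'$. It is
allowed when exactly one of $S\cap S'$ and $S\cup S'$ lies in the support. If
$W$ is that one then we write the move as
\[
  \mv{S}{W}{S'}.
\]
Lists of moves are applied from left to right, one row after the other.

\begin{example}\label{K example}
For $q\in H$ we define
\[
  K(q)=xq\cdot yq.
\]
The element $K(xy)\,x$ is the value of the $4$-cube with support
$\{2,24,34,234\}$. The moves
\[
  \mv{234}{34}{134},\qquad \mv{24}{2}{23},\qquad
  \mv{134}{34}{234},\qquad \mv{34}{234}{24}
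\]
transform this support into $\{2,23,24,234\}$, whose cube has value
$xy\cdot x$. We conclude that $K(xy)\,x=l$.
\end{example}

\section{The flexible law in $\V_{t,s}$}

Our aim in this section is to show that $l=r$. For this we use the map
$\Omega\colon H\to H$ given by
\[
  \Omega(q)=K(q)\cdot xl=(xq\cdot yq)\bigl(x(xy\cdot x)\bigr).
\]
It arises as follows. Since $K(x)=r$ we have $r=rr=K(x)\,r$. Using
$\pair xr=xl$ from Example~\ref{pairing example} we find, for all $q\in H$,
\begin{equation}\label{origin}
  \pair{K(q)\,x}{r}=\pair{K(q)\,x}{K(x)\,r}
  =K\bigl(\pair qx\bigr)\,\pair xr=\Omega\bigl(\pair qx\bigr).
\end{equation}

\begin{lemma}\label{Omega}
For all $p,q\in H$ we have
\[
  \Omega(pq\cdot x)=\Omega(px\cdot qx)=\Omega(px)\,\Omega(qx).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{generators} we may assume that $p,q\in\{x,y\}$. If $p=q$
then all three expressions equal $\Omega(px)$, by idempotence. For the two
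remaining cases we regard the three expressions as $5$-cubes. Put
\[
  P=\{2,24,25,124,245,1245\}
  \qquad\text{and}\qquad
  Q=\{3,13,35,135,235,1235\}.
\]
Reading off the positions of $y$ we find the following supports.
\[
\begin{array}{l|c|c|c}
  & \text{always present} & \text{added if } p=y & \text{added if } q=y\\
  \hline
  \Omega(pq\cdot x)      & P & 3,\ 23 & 35,\ 235\\
  \Omega(px\cdot qx)     & P & 3,\ 23 & 34,\ 234\\
  \Omega(px)\,\Omega(qx) & Q & 4,\ 34 & 14,\ 134
\end{array}
\]
By Proposition~\ref{moves} it suffices to connect, in each case, the three
supports by moves. We first notice that, for $E=\{3,23\}$ as well as for
$E=\{34,234\}$, the moves
\begin{gather*}
  \mv{124}{1245}{125},\qquad \mv{1245}{125}{1235},\qquad
  \mv{125}{1235}{135},\\
  \mv{245}{25}{235},\qquad \mv{25}{235}{35}
\end{gather*}
transform $P\cup E$ into $P'\cup E$, where $P'=\{2,24,35,135,235,1235\}$.

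\emph{The case $p=y$ and $q=x$.} The first two supports both equal
$P\cup\{3,23\}$, which we have just connected to $P'\cup\{3,23\}$. The moves
\begin{gather*}
  \mv{35}{3}{34},\qquad \mv{3}{34}{4},\qquad \mv{2}{23}{3},\\
  \mv{34}{3}{35},\qquad \mv{24}{4}{34},\qquad \mv{23}{3}{13}
\end{gather*}
transform the latter into $Q\cup\{4,34\}$, which is the third support.

\emph{The case $p=x$ and $q=y$.} The first support $P\cup\{35,235\}$ is
transformed into the second, $P\cup\{34,234\}$, by the moves
\begin{gather*}
  \mv{235}{35}{135},\quad \mv{24}{2}{23},\quad \mv{2}{23}{3},\quad
  \mv{23}{3}{13},\quad \mv{135}{13}{134},\\
  \mv{35}{3}{34},\quad \mv{13}{3}{23},\quad \mv{3}{23}{2},\quad
  \mv{23}{2}{24},\quad \mv{134}{34}{234}.
\end{gather*}
We have already connected the second support to $P'\cup\{34,234\}$. From there
the moves
\[
  \mv{234}{34}{134},\qquad \mv{24}{2}{23},\qquad
  \mv{2}{23}{3},\qquad \mv{23}{3}{13}
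\]
lead to $Q\cup\{34,134\}$. Finally the moves
\begin{gather*}
  \mv{13}{134}{14},\qquad \mv{134}{34}{234},\qquad
  \mv{34}{234}{24},\qquad \mv{24}{234}{23},\\
  \mv{23}{3}{13},\qquad \mv{35}{3}{34},\qquad
  \mv{234}{34}{134},\qquad \mv{34}{3}{35}
\end{gather*}
transform this into $Q\cup\{14,134\}$, which is the third support.
\end{proof}

\begin{proposition}\label{flexible}
The variety $\V_{t,s}$ satisfies the flexible law $xy\cdot x=x\cdot yx$.
\end{proposition}

\begin{proof}
By \eqref{pseudo} the set $Hx=\{px:p\in H\}$ is a subgroupoid of $H$, and it
contains $x=xx$ and $yx$. Lemma~\ref{Omega} shows that both the restriction of
$\Omega$ to $Hx$ and the map $H\to H$ given by $p\mapsto\Omega(px)$ are
homomorphisms. Both therefore commute with the term $t$, so that
\begin{equation}\label{commute}
  \Omega\bigl(t(x,yx)\bigr)=t\bigl(\Omega(x),\Omega(yx)\bigr)
  =\Omega\bigl(t(x,y)\,x\bigr)=\Omega(r).
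\end{equation}
The last equality holds because $t(x,y)\,x=xx\cdot yx=r$, by \eqref{pseudo}.

We evaluate the two ends of \eqref{commute} by means of \eqref{origin}. First
take $q=t(x,y)$. Then $K(q)=xq\cdot yq=t(x,y)\,q=qq=q$ by \eqref{pseudo}, and
hence $K(q)\,x=r$. Also $\pair qx=\pair{t(x,y)}{t(x,x)}=t(x,yx)$. Thus
\eqref{origin} gives
\[
  \Omega\bigl(t(x,yx)\bigr)=\pair rr=r.
\]
Next take $q=xy$. Then $K(q)\,x=l$ by Example~\ref{K example}, while
$\pair qx=r$ and $\pair lr=rl$ by Example~\ref{pairing example}. Thus
\eqref{origin} gives
\[
  \Omega(r)=\pair lr=rl.
\]
It follows that $r=rl$.

This identity does not mention $t$ and $s$, which were arbitrary, so by
Lemma~\ref{mirror} its mirror image holds too. Since $r^\op=l$ and $l^\op=r$,
that mirror image is $l=rl$. Hence $l=r$.
\end{proof}

The flexible law determines the pairing on two-generated subgroupoids, as
follows.

\begin{corollary}\label{two generators}
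The groupoid $H$ is medial, and $\pair pq=pq$ for all $p,q\in H$. For any two
distinct generators $u$ and $v$ of $F$ we have:
\begin{enumerate}
  \item[\textup{(a)}] $\pair{t(u,v)}{uv}=uv$;
  \item[\textup{(b)}] $\pair{uv}{s(u,v)}=uv$;
  \item[\textup{(c)}] $\pair{s(u,v)}{uv}=s(u,v)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{generators} it suffices to check
$p_1p_2\cdot p_3p_4=p_1p_3\cdot p_2p_4$ for $p_1,\dots,p_4\in\{x,y\}$. There
is nothing to prove if $p_2=p_3$, so assume $p_2\neq p_3$. If $p_1\neq p_4$
then both sides equal $p_1p_4$ by idempotence, while if $p_1=p_4$ then the
equation reduces to the flexible law. So $H$ is medial, that is its
multiplication $H\times H\to H$ is a homomorphism.

Any two elements of $H$ are values of cubes of the same dimension, so that
$H\times H$ is generated by $\{x,y\}\times\{x,y\}$. Multiplication and the
pairing agree on these four pairs, and hence on $H\times H$.

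Because the construction of the pairing is symmetric in the three generators,
it suffices to prove (a), (b) and (c) for $(u,v)=(x,y)$. By \eqref{pseudo} and
the mediality of $H$ we have, for all $q\in H$,
\[
  t(x,y)\,q=xq\cdot yq=xy\cdot q
  \qquad\text{and}\qquad
  q\,s(x,y)=qx\cdot qy=q\cdot xy.
\]
Taking $q=xy$ in these equations gives (a) and (b), and taking $q=s(x,y)$ in
the second gives (c).
\end{proof}

\section{The medial law in $\V_{t,s}$}

We can now prove the main result. The only properties of the pairing that
remain necessary are those listed in Proposition~\ref{pairing} and
Corollary~\ref{two generators}.

\begin{theorem}\label{main}
Let $t$ and $s$ be binary terms. Every idempotent groupoid that satisfies
\[
  xy\cdot uv=t(x,u)\,s(y,v)
\]
is medial.
\end{theorem}

\begin{remark}
Idempotence cannot be omitted: Example~4.1 of \cite{APS} shows that the
identity $xy\cdot uv=ux\cdot yv$ alone does not imply the medial law.
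\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
We first prove the right distributive law. That is, we show that the elements
\[
  e=xz\cdot yz \qquad\text{and}\qquad f=xy\cdot z
\]
of $F$ coincide, which we do by computing $\pair ef$ in two ways.

\emph{The pairing $\pair ef$ equals $f$.} By \eqref{pseudo} we have
$e=t(x,y)\,z$, so that Corollary~\ref{two generators}(a) gives
\[
  \pair ef=\pair{t(x,y)}{xy}\,\pair zz=xy\cdot z=f.
\]

\emph{A second expression for $f$.} Write $w=t(x,z)$ and consider the set
\[
  I=\{q\in F : wq=xz\cdot q\}.
\]
If $q\in I$ and $p\in F$ then $\pair pq\in I$. Indeed, using $w=\pair ww$ and
Corollary~\ref{two generators}(a),
\[
  w\,\pair pq=\pair{wp}{wq}=\pair{wp}{xz\cdot q}
  =\pair{w}{xz}\,\pair pq=xz\cdot\pair pq.
\]
Now $z\in I$, because $wz=xz\cdot zz=xz\cdot z$ by \eqref{pseudo}. It follows
that $yz=\pair yz$ lies in $I$. So then does $\pair{s(y,z)}{yz}$, which equals
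$s(y,z)$ by Corollary~\ref{two generators}(c). Applying \eqref{gep} we obtain
\[
  f=xy\cdot zz=t(x,z)\,s(y,z)=xz\cdot s(y,z).
\]

\emph{The pairing $\pair ef$ equals $e$.} By the expression just found and
Corollary~\ref{two generators}(b),
\[
  \pair ef=\pair{xz\cdot yz}{xz\cdot s(y,z)}
  =\pair{xz}{xz}\,\pair{yz}{s(y,z)}=xz\cdot yz=e.
\]

Thus $e=f$, so that $xz\cdot yz=xy\cdot z$ is an identity of $\V_{t,s}$. As
$t$ and $s$ were arbitrary, Lemma~\ref{mirror} shows that
$zx\cdot zy=z\cdot xy$ is one too. The laws \eqref{pseudo} now become
\[
  t(x,y)\,z=xy\cdot z \qquad\text{and}\qquad z\,s(x,y)=z\cdot xy.
\]
Consequently, in any groupoid of $\V_{t,s}$,
\[
  xy\cdot uv=t(x,u)\,s(y,v)=xu\cdot s(y,v)=xu\cdot yv.\qedhere
\]
\end{proof}

Together with Proposition~\ref{Evans} the theorem gives the following.

\begin{corollary}\label{modes}
Subgroupoids are closed under complex products throughout a variety of
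idempotent groupoids if and only if it is a variety of modes.\qed
\end{corollary}

In particular, to decide whether the variety generated by an idempotent
groupoid with $n$ elements has this closure property no search for terms is
needed: it is enough to test the $n^4$ instances of \eqref{medial}.

\section{Application: idempotent algebras of arbitrary type}

To finish we prove Theorem~\ref{classification}. Its part (b) rests on affine
algebras. Given an abelian group $M$, we call an operation on $M$
\emph{affine} if it is of the form
\[
  f(x_1,\dots,x_n)=a_1x_1+\dots+a_nx_n,
\]
where the \emph{coefficients} $a_i$ are endomorphisms of $M$ with
$a_1+\dots+a_n=1$. Affine operations are idempotent.

The idea of solving \eqref{general gep} by conjugating coefficients is taken
from Example~3.1 of \cite{APS}, where the conjugated operations are included
among the basic ones. The following lemma shows that in a finite algebra they
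are available as terms, so that no operations have to be added.

\begin{lemma}\label{affine}
Let $A$ be an algebra on a finite abelian group. If its basic operations are
affine, and each of their coefficients is zero or invertible, then $A$ has the
generalised entropic property.
\end{lemma}

\begin{proof}
Let $f$ and $g$ be basic operations with coefficients $a_1,\dots,a_n$ and
$b_1,\dots,b_m$. The identity \eqref{general gep} holds as soon as, for each
$i$,
\begin{equation}\label{coefficients}
  a_i\,t_i(x_1,\dots,x_m)=\sum_{j=1}^m b_ja_ix_j.
\end{equation}
If $a_i=0$ then any term $t_i$ will do. Otherwise $a_i$ is an automorphism of
a finite group, so that $a_i^N=1$ for some $N\geq2$. Consider the term
$\lambda(v)=f(x_1,\dots,x_1,v,x_1,\dots,x_1)$, with $v$ in position $i$, and
regard $x_1$ as a parameter. Then $\lambda(v)=x_1+a_i(v-x_1)$, so that its
$(N-1)$-fold iterate is $\lambda^{N-1}(v)=x_1+a_i^{-1}(v-x_1)$. We take
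\[
  t_i(x_1,\dots,x_m)
  =\lambda^{N-1}\Bigl(g\bigl(\lambda(x_1),\dots,\lambda(x_m)\bigr)\Bigr).
\]
Since $\sum_jb_j=1$, the value of this term is
\[
  x_1+\sum_{j=1}^m a_i^{-1}b_ja_i(x_j-x_1)=\sum_{j=1}^m a_i^{-1}b_ja_ix_j,
\]
which gives \eqref{coefficients}.
\end{proof}

\begin{example}\label{matrices}
Let $\tau$ be a type that has an operation of arity at least three, or two
operations of arity at least two. Consider the integer matrices
\[
  a=\begin{pmatrix}2&0\\0&3\end{pmatrix}
  \quad\text{and}\quad
  b=\begin{pmatrix}2&1\\0&2\end{pmatrix},
  \quad\text{for which}\quad
  ab=\begin{pmatrix}4&2\\0&6\end{pmatrix}
  \quad\text{and}\quad
  ba=\begin{pmatrix}4&3\\0&6\end{pmatrix}.
\]
We make $\Z^2$ into an idempotent algebra $A$ of type $\tau$. If $\tau$ has an
operation $f$ of arity at least three then we put
\[
  f(x_1,\dots,x_n)=ax_1+bx_2+(1-a-b)x_3,
\]
and we write $g=f$. Otherwise we choose two binary operations $f$ and $g$ and
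put
\[
  f(x_1,x_2)=ax_1+(1-a)x_2
  \qquad\text{and}\qquad
  g(x_1,x_2)=(1-b)x_1+bx_2.
\]
All other operations are interpreted as the first projection. In both cases
$a$ is the first coefficient of $f$ and $b$ is the second coefficient of $g$.

For a prime $p\geq5$ we denote by $A_p$ the quotient of $A$ with underlying
set $(\Z/p\Z)^2$. The matrices $a$, $b$, $1-a$, $1-b$ and $1-a-b$ have
determinants $6$, $4$, $2$, $1$ and $12$, so they are invertible modulo $p$.
Hence $A_p$ has the generalised entropic property, by Lemma~\ref{affine}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{classification}]
By Proposition~\ref{Evans} condition (s) is equivalent to the generalised
entropic property; in particular (e) implies (s).

\emph{Part (a).} In an idempotent algebra every unary operation is the
identity. Such operations can be deleted from all terms, and the entropic laws
that involve them hold trivially. If $\tau$ has no binary operation then there
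is nothing more to prove, and otherwise (s) implies (e) by
Theorem~\ref{main}.

\emph{Part (b).} We use the algebras of Example~\ref{matrices}. For each prime
$p\geq5$ the variety generated by $A_p$ is idempotent and satisfies (s), since
it satisfies the same identities as $A_p$. Setting all variables in
\eqref{general gep} equal to zero, except for $x_{12}=v$, gives
\begin{equation}\label{obstruction}
  ba\,v=a\,t_1(0,v,0,\dots,0).
\end{equation}
If $A_p$ were entropic then we could take $t_1=g$, so that $ba=ab$ modulo $p$,
which is false. Thus the algebra $A_5$, which has $25$ elements, generates a
variety that satisfies (s) but not (e).

Finally suppose that there is a largest idempotent variety of type $\tau$
satisfying (s). It contains every $A_p$ with $p\geq5$, and therefore also $A$,
which embeds in their product. So \eqref{obstruction} holds in $A$ for some
term $t_1$. For $v=(0,1)$, however, the first coordinate of the left-hand side
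is $3$, whereas that of the right-hand side is even. This contradiction
completes the proof.
\end{proof}

\begin{thebibliography}{9}

\bibitem{APS}
K.~Adaricheva, A.~Pilitowska and D.~Stanovsk\'y,
Complex algebras of subalgebras,
\emph{Algebra and Logic} \textbf{47} (2008), 367--383.
Preprint version: On complex algebras of subalgebras, arXiv:math/0610832.

\bibitem{Ehsani}
A.~Ehsani,
The generalized entropic property for the mono-$n$-ary algebra,
\emph{Proceedings of the Yerevan State University, Physical and Mathematical
Sciences} (2011), no.~2, 63--66.

\bibitem{Evans}
T.~Evans,
Properties of algebras almost equivalent to identities,
\emph{Journal of the London Mathematical Society} \textbf{37} (1962), 53--59.

\bibitem{JK}
J.~Je\v zek and T.~Kepka,
\emph{Medial groupoids},
Rozpravy \v Ceskoslovensk\'e Akademie V\v ed \textbf{93}, Academia, Prague,
1983.

\bibitem{LP14}
E.~Lehtonen and A.~Pilitowska,
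Generalized entropy in expanded semigroups and in algebras with neutral
element,
\emph{Semigroup Forum} \textbf{88} (2014), 702--714.

\bibitem{LP15}
E.~Lehtonen and A.~Pilitowska,
Entropicity and generalized entropic property in idempotent $n$-semigroups,
\emph{Semigroup Forum} \textbf{91} (2015), 260--281.

\bibitem{RS}
A.~B.~Romanowska and J.~D.~H.~Smith,
\emph{Modes},
World Scientific, 2002.

\end{thebibliography}

\end{document}
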